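# On Differentially Private Exploration in Linear Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider regret minimization in linear Markov decision processes with $d$ features, horizon $H$, and $K$ episodes, where each episode belongs to a user whose trajectory is protected by differential privacy (DP). Under joint DP, the best established regret bound grows as $K^{3/5}$. We give a polynomial-time pure-DP algorithm with regret $\tilde O(d\sqrt{H^3K}+d^4H^4/\epsilon)$, whose leading term is the non-private minimax rate. Under local DP, where we know of no earlier sublinear bound, we obtain regret $\tilde O(d^3H^3\sqrt K/\epsilon)$. Both results allow adversarial initial states, and their dependence on $K$ and $\epsilon$ is optimal up to logarithmic factors.

## 1 Introduction

Differential privacy (DP) [DMNS06] limits what the behavior of an algorithm can reveal about any one person's data.

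In episodic reinforcement learning, that data is a trajectory of states, actions, and rewards. Private learning of *tabular* Markov decision processes (MDPs) is well understood [VBKW20, GPPP21, QW23]. In particular, a trusted server can provide privacy at only a lower-order cost in regret. The standard model for large state spaces is the *linear MDP* [JYWJ20], and here the corresponding question has remained open. Luyo, Garcelon, Lazaric, and Pirotta [LGLP21] proved a regret bound of order $K^{3/5}$ with a trusted server (joint DP). They left open the design of an algorithm without one (local DP).

In this work, we determine the dependence of the regret on $K$ and $\epsilon$ in both models. Our starting point is an idea that Ghazi, Hu, Kumar, and Manurangsi [GHKM23] used for private Gaussian sampling: privacy noise is nearly free if it has the shape and size of randomness that the task already contains. They obtain this shape from random linear combinations of truncated data points, after a rough private preconditioning step. We apply the same principle to the regressions inside value iteration, where the randomness already present is that of the transitions.

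**Motivation.** In adaptive treatment or tutoring, a state describes a patient or a student. There are too many states to tabulate, and the states themselves are sensitive. One would like to know whether the cost of protecting them keeps growing with the number of people served.

### 1.1 Formulation

The MDP has a state space $\mathcal S$, a finite action set $\mathcal A$, and known features $\phi(s,a)\in\mathbb R^d$ with $\|\phi(s,a)\|\le1$. At step $h\in[H]$, the pair $(s,a)$ produces a random reward in $[0,1]$, with mean $r_h(s,a)$, and a random next state $s'$. We write $P_hf(s,a)$ and $\mathrm{Var}_hf(s,a)$ for the mean and variance of $f(s')$. The MDP is *linear* if, for every bounded measurable $f$,
$$r_h=\langle\phi,\theta_h\rangle,\qquad P_hf=\langle\phi,\mu_h(f)\rangle,\qquad \|\theta_h\|\le\sqrt d,\qquad\|\mu_h(f)\|\le\sqrt d\,\|f\|_\infty,$$
where the vectors $\theta_h$ and the linear maps $\mu_h$ are unknown.

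In episode $k$, the learner picks a policy $\pi_k$, and an adversary who sees the past picks the initial state $s_{k,1}$. Let $V_h^\pi$ be the value function of $\pi$, and let $V_h^*,Q_h^*$ be the optimal value and action-value functions. The *regret* is
$$\mathbb E\sum_{k\in[K]}\big(V_1^*-V_1^{\pi_k}\big)(s_{k,1}).$$

For privacy we follow [VBKW20]. A *user* is an arbitrary table giving an initial state, and the state and reward (in $[0,1]$) that follow each sequence of actions. It need not come from any MDP.

**Definition 1.1 (Joint DP).** An algorithm is *$(\epsilon,\delta)$-JDP* if the following holds for every $k$ and every two user sequences that differ only in user $k$. If $Y$ and $Y'$ denote the actions given to all other users in the two runs, then $\Pr[Y\in S]\le e^\epsilon\Pr[Y'\in S]+\delta$ for all $S$. We write $\epsilon$-JDP when $\delta=0$.

**Definition 1.2 (Local DP).** In an *$\epsilon$-LDP* algorithm, each user runs the posted policy on her own device and returns one randomized message. Changing her trajectory may change the probability of any set of messages by a factor of at most $e^\epsilon$. The server sees only the messages.

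Throughout, $\epsilon\le1$ and $\delta\le1/2$. The notation $\tilde O$ hides powers of $\log(2dHK)$.

### 1.2 Our Results for Joint DP

Without privacy, the minimax regret for large $K$ is $\tilde\Theta(d\sqrt{H^3K})$ [ZGS21, HZZG23]. We show that even pure DP leaves this rate unchanged.

**Theorem 1.3.** *There is an $\epsilon$-JDP algorithm for linear MDPs with regret*
$$\tilde O\Big(d\sqrt{H^3K}+\frac{d^4H^4}{\epsilon}\Big).$$
*For $\delta>0$, there is an $(\epsilon,\delta)$-JDP algorithm with regret*
$$\tilde O\Big(d\sqrt{H^3K}+d^4H^4+\frac{d^{5/2}H^3\sqrt{\log(1/\delta)}}{\epsilon}\Big).$$

An additive term of order $1/\epsilon$ is needed even for tabular MDPs [VBKW20], which are a special case of linear MDPs.

Bounds of order $\sqrt K$ were announced in [NVW22, Sah25]. He and Zhou [HZ26] report gaps in recent claims of this kind, and regard $K^{3/5}$ as the state of the art. Theorem 1.3 also improves on the announced bounds, in which a negative power of $\epsilon$ multiplies $\sqrt K$.

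Additive privacy costs are known for contextual bandits, that is, for $H=1$ [CLRS25, Zho26]. Other recent work treats linear MDPs with adversarial rewards [He26], a model we do not consider, and the privacy of exploration noise in tabular MDPs [LGBT26].

### 1.3 Our Results for Local DP

**Theorem 1.4.** *There is an $\epsilon$-LDP algorithm for linear MDPs with regret $\tilde O(d^3H^3\sqrt K/\epsilon)$.*

The rate $\sqrt K/\epsilon$ is necessary even for tabular MDPs [GPPP21]. Earlier LDP results with function approximation concern contextual bandits (e.g., [CLRS25]) or the different, model-based class of linear *mixture* MDPs, for which [LGLP21] obtained $K^{3/4}$.

Both of our algorithms take $\mathrm{poly}(d,H,K,|\mathcal A|)$ time, given standard numerical linear algebra. Table 1 summarizes the bounds.

| | Previous | This work | Lower bound |
|---|---|---|---|
| Joint DP | $K^{3/5}/\epsilon^{2/5}$, $\delta>0$ [LGLP21] | $\sqrt K+1/\epsilon$, $\delta=0$ | $\sqrt K+1/\epsilon$ [VBKW20] |
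| Local DP | none known | $\sqrt K/\epsilon$ | $\sqrt K/\epsilon$ [GPPP21] |

*Table 1: Regret in linear MDPs for large $K$, omitting logarithms and polynomials in $d,H$.*

## 2 Technical Overview

We write $\|x\|_W=\sqrt{x^TWx}$, $\mathrm{clip}(x)=\min\{H,\max\{0,x\}\}$, and $B=2H\sqrt d$. Episode $k$ has states $s_{k,h}$, rewards $r_{k,h}$, and features $\phi_{k,h}$. All value functions vanish at step $H+1$.

### 2.1 Joint DP: Algorithm

**Noise shaped like the data.** Value iteration regresses targets $y_k=r_{k,h}+V(s_{k,h+1})$ on the features. With weights $\omega_{k,h}$, the Gram matrix of the finished episodes is
$$\Lambda_h=\lambda I+\sum_k\omega_{k,h}\phi_{k,h}\phi_{k,h}^T.$$
Isotropic privacy noise dominates in the poorly explored directions. It therefore inflates the confidence radius, which multiplies $\sqrt K$ in the regret.

With inverse-variance weights, however, the statistical error $\sum_k\omega_{k,h}\phi_{k,h}(y_k-\mathbb Ey_k)$ is itself a random linear combination of the features, with covariance roughly at most $\Lambda_h$. Adding a second vector of this kind, as in [GHKM23], changes the radius by only a constant factor. We draw that vector using a public rough approximation $W_h$ of $\Lambda_h$, and we release $W_h$ using noise shaped by its own previous value.

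This noise hides user $k$ provided that $\omega_{k,h}\|\phi_{k,h}\|_{W_h^{-1}}\le1/\Gamma$, where $\Gamma=\mathrm{poly}(d,H)/\epsilon$. We truncate the weights accordingly. The truncation matters only in poorly explored directions, so its cost is additive.

The variance weights, the monotone upper and lower value estimates, and the rare policy switches below follow LSVI-UCB++ [HZZG23]. For $H=1$, uncertainty-dependent weights were used to control sensitivity in [CLRS25, Zho26]. The parameters and the noise distribution $\mathcal D$ are set in Section 4.

> **Algorithm 1: ShapedRegression**$(h,(y_k))$
>
> Set $w=0$. Repeat the following $4L$ times, then return $w$.
> 1. Draw $\xi\sim\mathcal D^d$ and publish
> $$\gamma=W_h^{-1/2}\Big(\sum_k\omega_{k,h}\phi_{k,h}\big(y_k-\langle\phi_{k,h},w\rangle\big)-\lambda w\Big)+\xi.$$
> 2. Replace $w$ by the $\|\cdot\|_{W_h}$-projection of $w+\frac12W_h^{-1/2}\gamma$ onto the Euclidean ball of radius $B$.

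> **Algorithm 2: JointValueIteration**
>
> Initialize $W_h=\lambda I$, $Q_h^+\equiv H$, and $Q_h^-\equiv0$. Write $V_h^\pm=\max_aQ_h^\pm(\cdot,a)$. Each *epoch* runs as follows.
> 1. For each $h$, draw a symmetric matrix $\Xi$ with independent entries from $\mathcal D$ on and above the diagonal. Publish
> $$W_h\leftarrow\Lambda_h+W_h^{1/2}\,\Xi\,W_h^{1/2}/\sqrt d.$$
> Abort unless $W_h\succeq W'/4$ for every earlier value $W'$ of $W_h$. Let $b_h(s,a)=\|\phi(s,a)\|_{W_h^{-1}}$.
> 2. For $h=H,\dots,1$, use Algorithm 1 to obtain $w_h^\pm$ from the targets $r_{k,h}+V_{h+1}^\pm(s_{k,h+1})$, and $w_h^\circ$ from the targets $V_{h+1}^+(s_{k,h+1})^2/H$. Set
> $$Q_h^+\leftarrow\min\{Q_h^+,\mathrm{clip}(\langle\phi,w_h^+\rangle+\beta b_h)\},\qquad Q_h^-\leftarrow\max\{Q_h^-,\mathrm{clip}(\langle\phi,w_h^-\rangle-\beta b_h)\},$$
> $$\sigma_h^2=3H+\big[H\langle\phi,w_h^\circ\rangle-\mathrm{clip}(\langle\phi,w_h^+\rangle)^2\big]_++MH\big[\langle\phi,w_h^+-w_h^-\rangle\big]_++\Gamma b_h.$$
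> 3. Draw a threshold $1+\mathrm{Lap}(\nu)$. Serve users greedily with respect to $Q^+$. For user $k$, store the values $b_{k,h}$ and $\omega_{k,h}$ of $b_h$ and $1/\sigma_h^2$ at the pairs she visits.
> 4. After each user, let $q=\sum\omega_{k,h}b_{k,h}^2$, summed over all $h$ and the users of this epoch. End the epoch if $q+\mathrm{Lap}(2\nu)$ reaches the threshold.
>
> Abort if the $J$th epoch ends. After aborting, play a fixed policy and give later users weight zero.

### 2.2 Local DP: Algorithm

Algorithm 2 evaluates each new value function on old trajectories. This is impossible under local DP, since a user reports only once. Replaying old policies, as in [ZW22], does not help, because the adversary may withhold the old initial states.

**Frozen targets.** At step $h$ we freeze a copy $U_{h+1}$ of the next value function, and learn $r_h+P_hU_{h+1}$ by the ellipsoid method. Users report in the coordinates of the current ellipsoid, so the noise again follows the shape of the uncertainty. The normalization of the reports is similar to that in [CLRS25].

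Whenever the target is refreshed, the regression restarts. If we refreshed after every change at step $h+1$, the bound on the number of restarts would be exponential in $H$. Instead, we refresh only when the loss due to the stale target exceeds a $1/H$ fraction of the overestimation at step $h+1$. The latter can be measured from realized returns.

This rule gives a recursion with factor $1+1/H$, as in tabular Q-learning [JABJ18]. The main point is that it triggers only $\tilde O(dH)$ refreshes (Lemma 5.3), because the targets decrease pointwise and the transitions have rank $d$.

> **Algorithm 3: LocalValueIteration**
>
> For each $h$, keep an ellipsoid $\mathcal E_h=\{w:\|w-c_h\|_{W_h}\le1\}$, initially the ball of radius $2B$ about $0$. Initialize $Q_h\equiv H$, write $V_h=\max_aQ_h(\cdot,a)$, and set $U_{h+1}=V_{h+1}$. Each step $h$ divides the episodes into *phases*, and each phase into *blocks*. Every episode runs as follows.
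> 1. For each $h$, set $Q_h\leftarrow\min\{Q_h,\mathrm{clip}(\max_{w\in\mathcal E_h}\langle\phi,w\rangle)\}$. The user plays greedily with respect to $Q$.
> 2. For each $h$, she computes $z=W_h^{-1/2}\phi_{k,h}$, $s'=s_{k,h+1}$, and
> $$A=\frac{zz^T}{\|z\|(2H+\|z\|)},\qquad g=\frac{z\,\big(r_{k,h}+U_{h+1}(s')-\langle\phi_{k,h},c_h\rangle\big)}{\|z\|(2H+\|z\|)},$$
> $$\ell=\frac1{2H}\Big(U_{h+1}(s')-V_{h+1}(s')-\frac1H\Big(V_{h+1}(s')-\sum_{i>h}r_{k,i}\Big)\Big).$$
> Here $A=0$ and $g=0$ if $z=0$, and $g$ is truncated to norm at most $1$. She concatenates the $H$ triples into a vector $m$ and sends $\sqrt{3H}\,\mathcal R(m/\sqrt{3H})$, with $\mathcal R$ from Lemma 3.3.
> 3. For each $h$, let $\tilde A$ (symmetrized) and $\tilde g$ be the sums of the reports in the current block, whose length is $t$. Let $\alpha$ be the top eigenvalue of $\tilde A$, with unit eigenvector $v$. If $\alpha\ge12\sqrt d\,\tau(t)$, end the block and *cut*:
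> $$c_h\leftarrow c_h+\frac{\langle v,\tilde g\rangle}{\alpha}W_h^{-1/2}v,\qquad W_h\leftarrow\frac d{d+1}W_h^{1/2}(I+15vv^T)W_h^{1/2}.$$
> 4. For each $h$, let $t$ be the length of the current phase. If its reports of $\ell$ sum to at least $2\tau(t)$, end the phase and the block, set $U_{h+1}\leftarrow V_{h+1}$, and reset $\mathcal E_h$ to the initial ball.

## 3 Preliminaries

Fix a sufficiently large absolute constant $C$, and let $L=\lceil\log(CdHK)\rceil$. Wherever we use that $C$ is large, the constants hidden in $O(\cdot)$ do not depend on $C$.

### 3.1 Tail Bounds

We use a self-normalized Bernstein inequality of the type introduced in [ZGS21]. It is proved in Appendix A.

**Lemma 3.1.** *Let $(\mathcal F_k)$ be a filtration. Let $x_k\in\mathbb R^d$ be $\mathcal F_k$-measurable with $\|x_k\|\le1$, and put $Z_k=\lambda I+\sum_{i\le k}x_ix_i^T$. Let $\eta_k$ be $\mathcal F_{k+1}$-measurable with*
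$$\mathbb E[\eta_k\mid\mathcal F_k]=0,\qquad\mathbb E[\eta_k^2\mid\mathcal F_k]\le v^2,\qquad|\eta_k|\,\|x_k\|_{Z_k^{-1}}\le\rho.$$
*Then, except with probability $(1+4\sqrt{1+K/\lambda})^de^{-t}$, every $k\le K$ satisfies $\|\sum_{i\le k}x_i\eta_i\|_{Z_k^{-1}}\le6v\sqrt t+3\rho t$.*

### 3.2 Differential Privacy

**Lemma 3.2** ([DR14, BS16]).

*(i) Adding independent $\mathrm{Lap}(\nu)$ noise to the coordinates of $N$ adaptively chosen queries of $\ell_1$-sensitivity $\Delta$ is $(N\Delta/\nu)$-DP.*

*(ii) With $\mathsf N(0,\nu^2)$ noise and $\ell_2$-sensitivity $\Delta$, the same procedure is $(x^2/2+x\sqrt{2\log(1/\delta)},\delta)$-DP, where $x=\sqrt N\Delta/\nu$.*

*(iii) Consider scalar queries of sensitivity $\Delta$, each perturbed by $\mathrm{Lap}(2\nu)$, and a threshold perturbed once by $\mathrm{Lap}(\nu)$. Releasing the first time a query reaches the threshold is $(2\Delta/\nu)$-DP.*

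We also need a Gaussian version of the local randomizer of [DJW13]; see also [AFT22]. Appendix A contains a proof.

**Lemma 3.3.** *There is an $\epsilon$-LDP map $\mathcal R$ on the Euclidean unit ball of any dimension such that $\mathbb E\mathcal R(m)=m$. Moreover, for every unit vector $v$, the variable $|\langle v,\mathcal R(m)\rangle|$ is distributed as $|\mathsf N(0,9\pi/(2\epsilon^2))|$.*

## 4 Joint DP: Analysis

We prove Theorem 1.3 by running Algorithm 2 with
$$\lambda=\frac1{H^2},\quad\beta=C\sqrt{dL},\quad J=10dHL,\quad M=dJ,\quad N=13JHL,\quad\nu=\frac1{CL^2},\quad\Gamma=5MH\beta+\Gamma_0.$$
The remaining choices depend on the privacy notion:

- For pure DP, $\mathcal D=\mathrm{Lap}(\nu)$ and $\Gamma_0=32d^{3/2}HN/(\nu\epsilon)$.
- For approximate DP, $\mathcal D=\mathsf N(0,\nu^2)$ and $\Gamma_0=64H\sqrt{dN\log(1/\delta)}/(\nu\epsilon)$.

In both cases $\Gamma\ge8H^2/(\nu\epsilon)$.

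### 4.1 Privacy Analysis

The *billboard* consists of all published values and the times at which epochs end. Each user's actions, weights, and regression targets are functions of the billboard and her own data. It therefore suffices to show that the billboard is DP [HHRRW14].

The definition of $\sigma_h^2$ gives $\omega_{k,h}\le1$ and $\omega_{k,h}b_{k,h}\le1/\Gamma$. Let $W$ be the value of $W_h$ during episode $k$, or any later value that passes the test in Step 1. That test gives, for all inputs,
$$\|\omega_{k,h}W^{-1/2}\phi_{k,h}\|\le2/\Gamma,\qquad\|W^{-1/2}\phi_{k,h}\|\le2H.\tag{1}$$

Now change user $k$. Until her epoch ends, she affects only the stopping rule of that epoch. Her contribution to $q$ lies in $[0,2H^2/\Gamma]$. By Lemma 3.2(iii), the billboard up to that time is $(\epsilon/2)$-DP.

Afterwards, given the preceding billboard, she affects one summand in each of at most $JH(1+12L)\le N$ noisy queries. These queries are of two kinds:

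- Step 1 is equivalent to publishing $\sqrt d\,W_h^{-1/2}\Lambda_hW_h^{-1/2}+\Xi$, with the old $W_h$. By (1), her summand has Frobenius norm at most $4H\sqrt d/\Gamma$.
- In Algorithm 1, targets and predictions are at most $B$ in absolute value. Her summand thus has norm at most $4B/\Gamma$.

Every query therefore has $\ell_2$-sensitivity at most $\Delta=16H\sqrt d/\Gamma$, and $\ell_1$-sensitivity at most $d\Delta$. By Lemma 3.2(i) or (ii), these queries together are $(\epsilon/2)$-DP or $(\epsilon/2,\delta)$-DP, respectively. Basic composition finishes the privacy proof.

### 4.2 Effect of the Noise

The next lemma shows that the noise adds only $O(\sqrt d)$ to the confidence radius, whatever the value of $\epsilon$.

**Lemma 4.1.** *With probability at least $1-1/K$, the following hold.*

*(a) After every execution of Step 1, $\Lambda_h/2\preceq W_h\preceq2\Lambda_h$.*

*(b) Every epoch has $q\le2$, and the algorithm never aborts.*

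*(c) For every call of Algorithm 1 and every $w^*$ with $\|w^*\|\le B$, the output $w$ satisfies*
$$\|w-w^*\|_{W_h}\le3\|S\|_{\Lambda_h^{-1}}+9\sqrt d,\qquad\text{where }S=\sum_k\omega_{k,h}\phi_{k,h}\big(y_k-\langle\phi_{k,h},w^*\rangle\big).$$

*Proof.* There are at most $e^{O(L)}$ scalar noise draws. With probability $1-1/(2K)$, all of them have magnitude $O(\nu L)=O(1/(CL))$. Given the magnitudes, their signs are independent and uniform. The norm bound for symmetric sub-Gaussian matrices [Ver18, Corollary 4.4.8] then gives $\|\Xi\|_{\rm op}=O((\sqrt d+\sqrt L)/(CL))$ for every $\Xi$, except with probability $1/(2K)$. For large $C$, we may thus assume that all draws are at most $1/4$ in magnitude and that $\|\Xi\|_{\rm op}\le\sqrt d/4$.

(a) By induction, and since $\Lambda_h$ only grows, the old $W_h$ is at most $2\Lambda_h$. The perturbation in Step 1 therefore lies between $-\Lambda_h/2$ and $\Lambda_h/2$. This proves (a), and it also shows that the test in Step 1 passes.

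(b) An epoch continues only if $q\le3/2$, and one user adds at most $2H^2/\Gamma\le1/2$. Hence $q\le2$.

An epoch that ends has $q\ge1/2$. If it adds $\Delta_h$ to $\Lambda_h$, then (a) gives $\sum_h\mathrm{tr}(\Lambda_h^{-1}\Delta_h)\ge1/4$. So $\prod_h\det(\Lambda_h/\lambda)$ grows by a factor of at least $5/4$. This product never exceeds $(1+KH^2)^{dH}\le e^{2dHL}$. Hence at most $9dHL<J$ epochs end.

(c) The expression in parentheses in Algorithm 1 equals $\Lambda_h(w^*-w)+S-\lambda w^*$. By (a), the eigenvalues of $I-\frac12W_h^{-1/2}\Lambda_hW_h^{-1/2}$ lie in $[0,3/4]$. The projection does not increase the distance to $w^*$. One iteration therefore takes the error $e=\|w-w^*\|_{W_h}$ to at most
$$\tfrac34e+\tfrac12\Big(\sqrt2\,\|S\|_{\Lambda_h^{-1}}+\sqrt{2\lambda}\,B+\sqrt d\Big).$$
Initially $e\le2B\sqrt K\le\exp(L)$. Summing the geometric series over $4L$ iterations and using $\sqrt\lambda B=2\sqrt d$ proves (c). ∎

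### 4.3 Confidence Bounds

Call an epoch *valid* if, after Step 2, the following hold for every $h$:

- $W_h\preceq2\Lambda_h$ and $Q_h^-\le Q_h^*\le Q_h^+$;
- in the norm $\|\cdot\|_{W_h}$, the vector $w_h^\pm$ is within $\beta$ of $\theta_h+\mu_h(V_{h+1}^\pm)$, and $w_h^\circ$ is within $\beta$ of $\mu_h((V_{h+1}^+)^2/H)$.

Let $I_k$ indicate that episode $k$ is played in a valid epoch. It is determined before the episode starts.

**Lemma 4.2.** *In a valid epoch, let $D=V_{h+1}^+-V_{h+1}^-$. Then, pointwise,*
$$H+\mathrm{Var}_hV_{h+1}^++MH\,P_hD\ \le\ \sigma_h^2\ \le\ 5H+\mathrm{Var}_hV_{h+1}^++MH\,P_hD+2\Gamma b_h.$$

*Proof.* Since $r_h\in[0,1]$, the number $\mathrm{clip}(\langle\phi,w_h^+\rangle)$ is within $1+\beta b_h$ of $P_hV_{h+1}^+$. The first bracket in $\sigma_h^2$ is therefore within $2H+3H\beta b_h$ of $\mathrm{Var}_hV_{h+1}^+$. The second bracket is within $2\beta b_h$ of $P_hD$. Now use $\Gamma\ge5MH\beta$. ∎

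**Lemma 4.3.** *With probability at least $1-2/K$, we have $I_k=1$ for all $k$.*

*Proof.* Fix $h$. Let $\mathcal F_k$ be the history up to the choice of the $h$th action in episode $k$. Write $V^*=V_{h+1}^*$, and let $V^{\pm,k}$ be the functions $V_{h+1}^\pm$ in force during episode $k$. Let $\psi$ be either $x\mapsto x$ or $x\mapsto x^2/H$. Both maps are $2$-Lipschitz on $[0,H]$.

We apply Lemma 3.1 with
$$x_k=\sqrt{\omega_{k,h}}\,\phi_{k,h},\qquad\eta_k=I_k\sqrt{\omega_{k,h}}\,\big(Y_k-\mathbb E[Y_k\mid\mathcal F_k]\big)$$
to two kinds of targets $Y_k$. Each differs from its mean by at most $2H$. When $I_k=1$, we have $\|\phi_{k,h}\|_{Z_k^{-1}}\le\sqrt2\,b_{k,h}$, so we can take $\rho=3H/\Gamma$.

*(i) Reference targets.* Let $Y_k$ be $r_{k,h}+V^*(s_{k,h+1})$ or $V^*(s_{k,h+1})^2/H$. In a valid epoch, Lemma 4.2 gives
$$\mathrm{Var}_hV^*\le2\,\mathrm{Var}_hV^{+,k}+2H\,P_hD\le2\sigma_h^2.$$
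Hence $v=3$ is admissible. With $t=O(dL)$, the bound of Lemma 3.1 is $O(\sqrt{dL})$.

*(ii) Corrections.* Every function $V^\pm_{h+1}$ computed in Step 2 has one of the forms
$$\max_a\min_{j\le J}\mathrm{clip}\big(\langle\phi,w_j\rangle+\|F_j\phi\|\big),\qquad\max_a\max_{j\le J}\mathrm{clip}\big(\langle\phi,w_j\rangle-\|F_j\phi\|\big),$$
with $\|w_j\|\le B$ and $\|F_j\|_{\rm op}\le2\beta H$. Rounding the parameters gives a fixed $(1/K)$-net $\mathcal N$ for these functions in the supremum norm, with $\log|\mathcal N|=O(d^2JL)=O(MdL)$.

For $f\in\mathcal N$, put $f_k=\max\{V^{-,k},\min\{f,V^{+,k}\}\}$ and
$$Y_k=\psi(f_k(s_{k,h+1}))-\psi(V^*(s_{k,h+1})).$$
In a valid epoch, $\mathbb E[Y_k^2\mid\mathcal F_k]\le4H\,P_hD\le4\sigma_h^2/M$. So $v=2/\sqrt M$ is admissible. With $t=O(MdL)$, the bound is $O(\sqrt{dL}+HMdL/\Gamma)=O(\sqrt{dL})$.

By a union bound over $h$, $\psi$, and $f$, all of these bounds hold with probability $1-1/K$. Assume this event and that of Lemma 4.1.

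We induct on the epochs and, within an epoch, downwards on $h$. Suppose that all earlier epochs are valid and that the new functions satisfy $V_{h+1}^-\le V^*\le V_{h+1}^+$. Let $V$ be either of them, and pick $f\in\mathcal N$ within $1/K$ of $V$. The updates are monotone, so $V^{-,k}\le V\le V^{+,k}$ for every earlier episode $k$. It follows that $\|f_k-V\|_\infty\le1/K$.

Each centered regression target is therefore the sum of a centered reference target, a centered correction, and a remainder $e_k$ with $|e_k|\le4/K$. The remainders satisfy
$$\Big\|\sum_k\omega_{k,h}\phi_{k,h}e_k\Big\|_{\Lambda_h^{-1}}\le\Big(\sum_k\omega_{k,h}e_k^2\Big)^{1/2}\le4.$$
Each of the three true regression vectors has norm at most $B$, and we have shown that its $S$ satisfies $\|S\|_{\Lambda_h^{-1}}=O(\sqrt{dL})$. By Lemma 4.1(c), the three errors are at most $\beta$ for large $C$.

Finally, $\langle\phi,w_h^+\rangle+\beta b_h\ge r_h+P_hV_{h+1}^+\ge Q_h^*$, and symmetrically $\langle\phi,w_h^-\rangle-\beta b_h\le Q_h^*$. Hence $Q_h^-\le Q_h^*\le Q_h^+$, which completes the induction. ∎

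### 4.4 Putting Things Together

*Proof of Theorem 1.3.* Privacy was shown in Section 4.1. For the regret, consider a valid epoch with policy $\pi$. Let $G_h(s)$ be the expectation of $\sum_{i\ge h}\beta b_i$ along a trajectory of $\pi$ started from $s$ at step $h$. At the greedy action,
$$V_h^+\le r_h+P_hV_{h+1}^++2\beta b_h,\qquad V_h^-\ge r_h+P_hV_{h+1}^--2\beta b_h.$$
Backward induction gives
$$0\le V_h^+-V_h^\pi\le2G_h,\qquad V_h^+-V_h^-\le4G_h.\tag{2}$$
Define
$$R=\mathbb E\sum_kI_k\,G_1(s_{k,1})=\beta\,\mathbb E\sum_{k,h}I_k\,b_{k,h},$$
where $G_1$ refers to the epoch of episode $k$. By (2) and Lemma 4.3, the regret is at most $2R+2H$.

By (2), $\mathrm{Var}_hV_{h+1}^+\le2\,\mathrm{Var}_hV_{h+1}^\pi+4H\,P_hG_{h+1}$. Lemma 4.2 then yields
$$\sigma_h^2\le u_h+2\Gamma b_h,\qquad u_h:=5H+2\,\mathrm{Var}_hV_{h+1}^\pi+8MH\,P_hG_{h+1}.$$
By the law of total variance, the expected conditional variances of $r_{k,h}+V_{h+1}^\pi(s_{k,h+1})$ sum over $h$ to at most $H^2$. So the expected sum of $\mathrm{Var}_hV_{h+1}^\pi$ in an episode is at most $2H^2+2H$. The expected sum of $P_hG_{h+1}$ is at most $HG_1(s_{k,1})$. Writing $u_{k,h}$ for $u_h$ at the visited pair, we obtain
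$$\mathbb E\sum_{k,h}I_k\,u_{k,h}\le13H^2K+8MH^2R.$$

Put $p_{k,h}=\omega_{k,h}b_{k,h}^2$. The sum of all $p_{k,h}$ is at most $2J$ on the event of Lemma 4.1, and it is always at most $K$. Its expectation is thus at most $3J$.

When $I_k=1$, we have $b_{k,h}^2\le(u_{k,h}+2\Gamma b_{k,h})p_{k,h}$, and hence $b_{k,h}\le\sqrt{u_{k,h}p_{k,h}}+2\Gamma p_{k,h}$. The Cauchy–Schwarz inequality gives
$$R\le\beta\sqrt{3J\,(13H^2K+8MH^2R)}+6\beta\Gamma J.$$
Since $R$ is finite by (1), this implies
$$R=O\big(\beta H\sqrt{JK}+\beta^2JMH^2+\beta\Gamma J\big)=\tilde O\big(d\sqrt{H^3K}+d^4H^4+d^{3/2}H\,\Gamma_0\big).$$
The two choices of $\Gamma_0$ are $\tilde O(d^{5/2}H^3/\epsilon)$ and $\tilde O(dH^2\sqrt{\log(1/\delta)}/\epsilon)$. They give the two claimed bounds. ∎

## 5 Local DP: Analysis

We prove Theorem 1.4 by running Algorithm 3 with $\tau(t)=C\sqrt{dHLt}/\epsilon$. Note that $\tau(t)\ge1$.

### 5.1 Privacy Analysis

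For every trajectory, we have $\|A\|_F\le1$, $\|g\|\le1$, and $|\ell|\le1$. Hence $\|m\|\le\sqrt{3H}$, and the algorithm is $\epsilon$-LDP by Lemma 3.3.

### 5.2 Learning a Frozen Target

Fix $h$, and let $\mathcal F_k$ again be the history up to the choice of the $h$th action in episode $k$. Let $A_k,\bar g_k,\bar\ell_k$ be the conditional means of user $k$'s three reports for step $h$, given $\mathcal F_k$. Here $A_k$ is simply her matrix $A$.

By Lemma 3.3, the centered reports are martingale differences whose one-dimensional marginals are $O(\sqrt H/\epsilon)$-sub-Gaussian. Apply the sub-Gaussian Azuma inequality to the scalar reports, and to the vector and matrix reports in the directions $v$ and $vv^T$, where $v$ ranges over a $1/4$-net of the unit sphere of size $9^d$. A union bound shows that the following event has probability at least $1-1/K$ for large $C$.

> **Event $\mathcal G$.** For every $h$ and every interval of $t$ episodes, each of the three sums of reports is within $\tau(t)$ of the corresponding sum of conditional means. Matrices are symmetrized and measured in operator norm.

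**Lemma 5.1.** *On $\mathcal G$, the following hold for every $h$.*

*(a) In every episode, $\mathcal E_h$ contains $w^*=\theta_h+\mu_h(U_{h+1})$.*

*(b) Every phase has $O(dL)$ blocks.*

*(c) Every block of length $t$ satisfies $\sum_k\mathrm{tr}A_k\le14d^{3/2}\tau(t)$.*

*Proof.* We show that $\mathcal E_h$ contains the whole ball of radius $1/K$ about $w^*$. This holds when a phase begins, because $\|w^*\|\le B$.

Suppose that it holds during a block. For $w$ in that ball, write $e(w)=W_h^{1/2}(w-c_h)$, so that $\|e(w)\|\le1$. The regression target and its mean $\langle\phi_{k,h},w^*\rangle$ both lie in $[0,2H]$, and $|\langle\phi_{k,h},w^*-c_h\rangle|\le\|z\|$. So $g$ is never truncated in this block, and $\bar g_k=A_ke(w^*)$. Moreover,
$$\|A_k(e(w)-e(w^*))\|\le|\langle\phi_{k,h},w-w^*\rangle|\le1/K.$$
Together with $\mathcal G$, these facts give $\|\tilde g-\tilde Ae(w)\|\le3\tau(t)$.

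Suppose now that a cut occurs, and put $p=\langle v,\tilde g\rangle/\alpha$. Then $|\langle v,e(w)\rangle-p|\le3\tau(t)/\alpha\le1/(4\sqrt d)$. Consequently,
$$\|e(w)-pv\|_{I+15vv^T}^2\le\|e(w)\|^2+16\big(\langle v,e(w)\rangle-p\big)^2\le1+1/d.$$
This says that $w$ lies in the new ellipsoid, which proves (a).

A cut multiplies the volume of $\mathcal E_h$ by $(1+1/d)^{d/2}/4<1/2$. A phase therefore has at most $d\log_2(2BK)$ cuts, which proves (b).

For (c), no cut occurred before the last episode of the block. The sum of the earlier $A_k$ thus has operator norm at most $13\sqrt d\,\tau(t)$. The last $A_k$ has trace at most $1$. ∎

Part (a) and induction on the episodes show that, on $\mathcal G$,
$$U_{h+1}\ge V_{h+1}^*\quad\text{and}\quad Q_h\ge Q_h^*\qquad\text{at all times.}\tag{3}$$

### 5.3 Counting the Refreshes

The next lemma is an eluder-type bound (cf. [RV13]), applied backwards in time.

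**Lemma 5.2.** *Let $n\le K$, and let $x_1,\dots,x_n,m_1,\dots,m_n\in\mathbb R^d$ satisfy $\|x_i\|\le K$, $\|m_j\|\le B$, and $\langle x_i,m_j\rangle\ge0$ for all $i,j$. Suppose that, for every $i$,*
$$\langle x_i,m_i\rangle\ge1+\frac1H\sum_{j>i}\langle x_i,m_j\rangle.$$
*Then $n=O(dHL)$.*

*Proof.* Keep each index independently with probability $1/(2H)$. Call a kept index $i$ *good* if the sum of $\langle x_i,m_j\rangle$ over the kept $j>i$ is at most $\langle x_i,m_i\rangle$. By Markov's inequality, a kept index is good with probability at least $1/2$. So some outcome has a set $T$ of at least $n/(4H)$ good indices.

For $i\in T$, let $Z_i=K^{-2}I+\sum_{j\in T,\,j>i}m_jm_j^T$. Since the inner products are nonnegative,
$$\|x_i\|_{Z_i}^2\le1+\langle x_i,m_i\rangle^2\le2\langle x_i,m_i\rangle^2.$$
By Cauchy–Schwarz, $\|m_i\|_{Z_i^{-1}}^2\ge1/2$. Adding $m_im_i^T$ to $Z_i$ therefore multiplies its determinant by at least $3/2$. It follows that $(3/2)^{|T|}\le(1+K^3B^2)^d$, and so $|T|=O(dL)$. ∎

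**Lemma 5.3.** *On $\mathcal G$, every step $h$ has $O(dHL)$ phases.*

*Proof.* We drop the subscript $h+1$ from value functions. Let $V^k$ be the function $V_{h+1}$ used in episode $k$. Suppose that $n$ phases end, and let $U^1\ge\dots\ge U^{n+1}$ be the successive targets. For an episode $k$ in phase $i$,
$$2H\bar\ell_k=\Big\langle\phi_{k,h},\ \mu_h\Big(U^i-V^k-\frac1H\big(V^k-V^{\pi_k}\big)\Big)\Big\rangle.\tag{4}$$

Let $x_i$ be the sum of $\phi_{k,h}$ over phase $i$, and let $m_j=\mu_h(U^j-U^{j+1})$. Then $\langle x_i,m_j\rangle\ge0$, since it is a sum of expectations of a nonnegative function.

For $i\le n$, the stopping rule and $\mathcal G$ give $\sum_k\bar\ell_k\ge1$ over phase $i$. Throughout this phase, $V^k\ge U^{i+1}$. Also, $V^{\pi_k}\le V^*\le U^{n+1}$ by (3). Summing (4) over the phase therefore gives
$$1\le\langle x_i,m_i\rangle-\frac1H\big\langle x_i,\mu_h(U^{i+1}-U^{n+1})\big\rangle=\langle x_i,m_i\rangle-\frac1H\sum_{j>i}\langle x_i,m_j\rangle.$$
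Lemma 5.2 now applies. ∎

### 5.4 Putting Things Together

*Proof of Theorem 1.4.* Let $\Delta_{k,h}=(V_h^k-V_h^{\pi_k})(s_{k,h})$. On $\mathcal G$, Lemma 5.1(a) shows that, at the visited pair,
$$Q_h\le r_h+P_hU_{h+1}+\min\{H,2\|z\|\}.$$
We also have $\min\{H,2\|z\|\}\le5H\|z\|/(2H+\|z\|)=5H\,\mathrm{tr}A_k$. Subtracting $V_h^{\pi_k}=r_h+P_hV_{h+1}^{\pi_k}$ and using (4), we get
$$\Delta_{k,h}-\Big(1+\frac1H\Big)\mathbb E[\Delta_{k,h+1}\mid\mathcal F_k]\le5H\,\mathrm{tr}A_k+2H\bar\ell_k.\tag{5}$$

A phase of length $t$ did not stop before its last episode, so it satisfies $\sum_k\bar\ell_k\le3\tau(t)+1$. Lemma 5.1(c) bounds the traces in each block. By Lemmas 5.1(b) and 5.3, step $h$ has $O(d^2HL^2)$ blocks, and no more phases than blocks.

The lengths of the blocks sum to $K$, as do those of the phases. By Cauchy–Schwarz, the sum of $\tau(t)$ over either collection is $\tilde O(d^{3/2}H\sqrt K/\epsilon)$. On $\mathcal G$, the right side of (5) therefore sums over $k$ to at most
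$$X=\tilde O\big(d^3H^2\sqrt K/\epsilon\big).$$

The left side of (5) is always at most $3H$, and $\mathcal G$ fails with probability at most $1/K$. Hence $D_h=\mathbb E\sum_k\Delta_{k,h}$ satisfies
$$D_h\le(1+1/H)D_{h+1}+X+3H,\qquad D_{H+1}=0.$$
So $D_1\le eH(X+3H)$. By (3), the regret is at most $D_1+H=\tilde O(d^3H^3\sqrt K/\epsilon)$. ∎

## 6 Discussion and Open Questions

In linear MDPs, joint DP leaves the leading term of the minimax regret unchanged, and local DP permits regret of order $\sqrt K/\epsilon$. We have not determined the powers of $d$ and $H$ that multiply $1/\epsilon$ in either model. Ours are larger than those in the known lower bounds, and closing this gap is a natural next step.

Both algorithms use linearity to shape the noise, and Lemma 5.3 also uses the low rank of the transitions. Our results therefore do not cover general function approximation [HZ26]. Nor do they cover adversarial rewards [He26], where value estimates cannot be kept monotone.

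## A Proofs for Section 3

*Proof of Lemma 3.1.* Fix $y\in\mathbb R^d$, and consider the martingale
$$\sum_{i\le k}\langle y,x_i\rangle\,\eta_i\,\mathbf 1\{\|y\|_{Z_i}\le2\}.$$
Its increments are at most $2\rho$ in absolute value. Since $\|y\|_{Z_i}$ is nondecreasing in $i$, its total conditional variance is at most $4v^2$. By Freedman's inequality [Fre75], it stays below $v\sqrt{8t}+4\rho t/3$, except with probability $e^{-t}$.

Take a union bound over a net of the Euclidean ball of radius $\lambda^{-1/2}$, with mesh $1/(2\sqrt{\lambda+K})$ and at most $(1+4\sqrt{1+K/\lambda})^d$ points.

Now fix $k$ with $S=\sum_{i\le k}x_i\eta_i\ne0$. The vector $y^*=Z_k^{-1}S/\|S\|_{Z_k^{-1}}$ has $\|y^*\|_{Z_k}=1$, so it lies in this ball. Its nearest net point $y$ satisfies $\|y-y^*\|_{Z_k}\le1/2$. For this $y$, all indicators up to time $k$ equal $1$, and $\langle y,S\rangle\ge\|S\|_{Z_k^{-1}}/2$. The claim follows. ∎

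*Proof of Lemma 3.3.* Let $\kappa=\epsilon/3$. Draw a standard Gaussian vector $G$. Set $X=G$ with probability $(1+\kappa\|m\|\,\mathrm{sgn}\langle G,m\rangle)/2$, and $X=-G$ otherwise. Output $\mathcal R(m)=\sqrt{\pi/2}\,X/\kappa$.

Relative to the standard Gaussian measure, $X$ has density $1+\kappa\|m\|\,\mathrm{sgn}\langle x,m\rangle$. The ratio of two such densities is at most $(1+\kappa)/(1-\kappa)\le e^\epsilon$, which gives privacy. The same formula gives $\mathbb EX=\kappa\sqrt{2/\pi}\,m$, so the output is unbiased. Finally, $|\langle v,X\rangle|=|\langle v,G\rangle|$, which gives the last claim. ∎
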